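\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Proof}{\noindent{\it Proof -- }}
\newcommand{\Sym}{{\bf Sym}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\tr}{\triangleright}

\begin{document}

\title[Products of noncommutative Hall-Littlewood functions]
{On the product formula for multiparameter noncommutative
Hall-Littlewood functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the product formula of Novelli, Tevlin and Thibon
for multiparameter noncommutative Hall-Littlewood functions. A two-term Pieri
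rule is read off from the definition, and the general formula follows from it
by associativity.
\end{abstract}

\maketitle

\section{Introduction}

Hall-Littlewood functions were brought into the theory of noncommutative
symmetric functions by Hivert \cite{Hiv}. Hivert, Lascoux and Thibon
\cite{HLT} extended his basis to one depending on two sequences of
indeterminates, and stated a multiplication rule for it. Lascoux, Novelli and
Thibon \cite{LNT} proved rules of this kind in great generality. They encode
$\Sym_n$ and its dual $QSym_n$ by two Grassmann algebras, factorize a basis
and its dual basis, and compute the structure constants as pairings.

Another line of work begins with Tevlin's monomial functions \cite{Tev07}.
Their structure constants are binomial coefficients, which were interpreted
in terms of packed words in \cite{HNTT}. Tevlin then defined functions
$P_I(t)$ interpolating between these and the ribbons, and announced a formula
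for their products \cite{Tev}.

The two lines meet in the paper \cite{NTT} of Novelli, Tevlin and Thibon. By
means of a multivariate $(1-t)$-transform, they define functions $\QQ_I$
depending on parameters $t_1,t_2,\ldots$, and obtain a formula for
$\QQ_I\QQ_J$ which contains the one announced by Tevlin
\cite[Theorem~7.2]{NTT}. Their proof follows the method of \cite{LNT}. After
showing that the transform is multiplicative, they factorize the preimage of
$\QQ_I$ in a Grassmann algebra, exhibit a dual basis in $QSym$, and check the
duality. The formula then comes from evaluating a pairing, a step left to the
reader. (Up to mirror image, normalization and $t_k\mapsto 1/t_k$, these
preimages are the Hall-Littlewood functions of \cite{HLT}.) We know of no
other proof of this theorem.

\medskip
We show here that the Grassmann algebras, the dual basis and the pairing can
all be dispensed with. The product formula is a formal consequence of its
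case $\ell(I)=1$, and the induction takes two lines, without any summation
identity. What makes it short is the indexing: the terms are labelled by sets
of commas of the composition $IJ$, the comma between $I$ and $J$ carrying the
parameter $t_0=1$. The two families of terms in \cite{NTT} then become one,
and adding a part to $I$ adds at most one factor to a coefficient.

The whole proof consists of Propositions \ref{ribbon} and \ref{pieri} and
Theorem~\ref{main}, and starts from the definitions. Both propositions are
known. The first is equivalent to \cite[Theorem~4.1]{NTT}, and our argument
condenses the cancellation given there. The second occurs in the proof of
\cite[Theorem~6.2]{NTT}, where it is deduced from the Grassmann
factorization. The idea of an induction starting from a Pieri rule was
indicated by Tevlin, without details, for the monomial functions
\cite[Proposition~4]{Tev07}.

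The last section and the appendix are not needed for the proof. They recover
the one-parameter formula, the inverse of the transform, and the
$S$-expansion of the Macdonald-like functions of \cite{NTT}.

\section{Notations}

Let $t_1,t_2,\ldots$ be elements of a commutative ring, for instance
indeterminates, and put $t_0=1$. The algebra $\Sym$ of \cite{NCSF1} is the
free associative algebra over this ring on $S_1,S_2,\ldots$, with
$\deg S_k=k$. It has the basis $S^K=S_{k_1}\cdots S_{k_s}$. We write
$[n]=\{1,\ldots,n\}$.

Compositions will be nonempty. If $I=(i_1,\ldots,i_r)$ has sum $n$, we write
$I\vDash n$, $|I|=n$, $\ell(I)=r$, and
$\Des(I)=\{i_1+\cdots+i_a\mid a\in[r-1]\}$. Reversing $I$ gives $\bar I$. The
conjugate $I^\sim$ has descent set
$\{n-p\mid p\in[n-1]\setminus\Des(I)\}$. For $H\vDash n$, the relation
$H\le I$ means $\Des(H)\subseteq\Des(I)$. For $K=(k_1,\ldots,k_s)\vDash n$,
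let
\begin{equation}
\cA(I,K)=\{a\in[s-1]\mid k_1+\cdots+k_a\notin\Des(I)\}.
\end{equation}

The concatenation of $I$ and $J$ is $IJ$. Changing the comma between $I$ and
$J$ into a plus sign gives $I\tr J$. A composition $(i)$ with one part is
written $i$.

We label the commas of $I$ by $1,\ldots,r-1$ \emph{from right to left}. For
$D\subseteq[r-1]$, let $I/D$ be the result of changing the commas with labels
in $D$ into plus signs. Thus $(2,1,4)/\{1\}=(2,5)$, and $D\mapsto I/D$ is a
bijection onto the set of all $H\le I$.

\section{The multiparameter functions}

\subsection{The transformed ribbons}

For $H\vDash n$, the function $\RR_H$ of \cite{NTT} is defined by
\begin{equation}\label{defR}
\RR_H=\sum_{K=(k_1,\ldots,k_s)\vDash n}(-1)^{\ell(H)+s}\,(1-t_{k_s})
\prod_{a\in\cA(H,K)}t_{k_a}\ S^K.
\end{equation}
In other words, the coefficient of $S^K$ in $\RR_H$ is
\begin{equation}\label{local}
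\omega_1\cdots\omega_{n-1}\,(1-t_{k_s}),
\end{equation}
where $\omega_p$ is given by the table
\begin{equation}\label{table}
\begin{array}{l|cc}
 & p\notin\Des(H) & p\in\Des(H)\\ \hline
p\notin\Des(K) & 1 & -1\\
p=k_1+\cdots+k_a & -t_{k_a} & 1
\end{array}
\end{equation}
The sign is the right one, because the minus signs correspond to the
symmetric difference of $\Des(H)$ and $\Des(K)$, whose size has the parity of
$\ell(H)+s$. For example, the coefficient of $S^{12}$ in $\RR_{21}$ is
$(-t_1)(-1)(1-t_2)$.

\begin{proposition}\label{ribbon}
For all $I$ and $J$, we have $\RR_I\RR_J=\RR_{IJ}+\RR_{I\tr J}$.
\end{proposition}

\Proof
Let $d=|I|$ and $n=|I|+|J|$. The descent sets of $IJ$ and $I\tr J$ differ
only by $d$. So the coefficient of $S^K$ on the right is \eqref{local}, with
$\omega_d$ replaced by a row sum of the table. If $d\notin\Des(K)$, this sum
is $0$, and $S^K$ does not occur on the left either. If $d=k_1+\cdots+k_a$,
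it is $1-t_{k_a}$, and we get
\[
\omega_1\cdots\omega_{d-1}(1-t_{k_a})\ \cdot\
\omega_{d+1}\cdots\omega_{n-1}(1-t_{k_s}).
\]
This is the coefficient of $S^{(k_1,\ldots,k_a)}$ in $\RR_I$ times that of
$S^{(k_{a+1},\ldots,k_s)}$ in $\RR_J$.
\qed

\subsection{The Hall-Littlewood functions}

Given further parameters $q_1,q_2,\ldots$, the Macdonald-like function of
\cite{NTT} indexed by $I\vDash n$ is
\begin{equation}\label{defJ}
\JJ_I=\sum_{H\vDash n}\ \prod_{k\in\cA(\bar H,\bar I)}t_k
\prod_{l\in\cA(\bar H^\sim,\bar I^\sim)}q_l\ \ \RR_H,
\end{equation}
and $\QQ_I$ is by definition its value at $q_1=q_2=\cdots=0$. In
\eqref{defJ}, the factor $t_k$ is present when the $k$th descent of $I$ from
the right is not a descent of $H$. The factor $q_l$ is present when the $l$th
non-descent of $I$ from the left is a descent of $H$. So only the $H\le I$
survive, and the definition reads
\begin{equation}\label{defQ}
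\QQ_I=\sum_{D\subseteq[\ell(I)-1]}t_D\,\RR_{I/D},
\qquad\text{where}\quad t_D=\prod_{k\in D}t_k.
\end{equation}
For example, $\QQ_i=\RR_i$ and
$\QQ_{111}=\RR_{111}+t_1\RR_{12}+t_2\RR_{21}+t_1t_2\RR_3$.

\begin{proposition}\label{pieri}
For all $i\ge1$ and all $J$,
\begin{equation}\label{eqpieri}
\QQ_i\QQ_J=\QQ_{iJ}+(1-t_{\ell(J)})\,\QQ_{i\tr J}.
\end{equation}
\end{proposition}

\Proof
Let $m=\ell(J)$ and $X=\sum_{D\subseteq[m-1]}t_D\,\RR_{i\,(J/D)}$. Since
$i\tr(J/D)=(i\tr J)/D$, Proposition \ref{ribbon} gives
$\QQ_i\QQ_J=X+\QQ_{i\tr J}$. The leftmost comma of $iJ$ has label $m$, so
\eqref{defQ} gives $\QQ_{iJ}=X+t_m\QQ_{i\tr J}$. Now subtract.
\qed

\section{Multiplicative structure}

\subsection{The product formula}

Let $\ell(I)=r$ and $\ell(J)=m$. In $IJ$, keep the labels $r-1,\ldots,1$ on
the commas of $I$, and give the label $0$ to the comma between $I$ and $J$.
For $E=\{e_1<\cdots<e_p\}\subseteq\{0,\ldots,r-1\}$, let $(I,J)/E$ be the
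result of changing the commas with labels in $E$ into plus signs, and set
\begin{equation}\label{defc}
c_E=\prod_{h=1}^{p}\bigl(t_{e_h}-t_{e_h+m+1-h}\bigr).
\end{equation}
This coefficient depends only on $E$ and $m$. As $e_h\ge h-1$, no subscript
is negative.

\begin{theorem}\label{main}
For all $I$ and $J$,
\begin{equation}\label{eqmain}
\QQ_I\QQ_J=\sum_{E\subseteq\{0,\ldots,r-1\}}c_E\,\QQ_{(I,J)/E}.
\end{equation}
\end{theorem}

\Proof
Fix $J$ and use induction on $r$. For $r=1$, this is \eqref{eqpieri}. Assume
the formula for length $r$, and consider a composition $iI$ of length $r+1$.
For $E\subseteq\{0,\ldots,r-1\}$, write $L_E=(I,J)/E$, so that
$(i\tr I,J)/E=i\tr L_E$. By \eqref{eqpieri},
\[
\QQ_{iI}=\QQ_i\QQ_I-(1-t_r)\,\QQ_{i\tr I}.
\]
Multiply by $\QQ_J$, apply the induction hypothesis to $I$ and to $i\tr I$,
and use \eqref{eqpieri} again:
\begin{align*}
\QQ_{iI}\QQ_J
&=\sum_E c_E\bigl(\QQ_i\QQ_{L_E}-(1-t_r)\,\QQ_{i\tr L_E}\bigr)\\
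&=\sum_E c_E\bigl(\QQ_{iL_E}+(t_r-t_{\ell(L_E)})\,\QQ_{i\tr L_E}\bigr).
\end{align*}
These are the terms $E$ and $E\cup\{r\}$ of the formula for $iI$. Indeed,
$iL_E=(iI,J)/E$ and $i\tr L_E=(iI,J)/(E\cup\{r\})$, while
$c_{E\cup\{r\}}=c_E\,(t_r-t_{r+m-|E|})$ and $r+m-|E|=\ell(L_E)$.
\qed

\medskip
For example, the terms of $\QQ_{211}\QQ_{21}$ are as follows, in agreement
with \cite{NTT}.
\[
\begin{array}{c|c|c||c|c|c}
E&(I,J)/E&c_E&E&(I,J)/E&c_E\\ \hline
\emptyset&21121&1&\{0\}&2131&1-t_2\\
\{1\}&2221&t_1-t_3&\{0,1\}&241&(1-t_2)(t_1-t_2)\\
\{2\}&3121&t_2-t_4&\{0,2\}&331&(1-t_2)(t_2-t_3)\\
\{1,2\}&421&(t_1-t_3)(t_2-t_3)&\{0,1,2\}&61&0
\end{array}
\]

Only associativity and \eqref{eqpieri} were used. Hence \eqref{eqmain} holds
for any family satisfying \eqref{eqpieri} in any associative algebra, whether
or not it is linearly independent.

\subsection{Comparison with the statement of \cite{NTT}}

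For $K\le I$, let $I_K$ be the composition of $r$ recording how many parts of
$I$ make up each part of $K$. Let $s_1>\cdots>s_p$ be the descents of
$(I_K)^\sim$, so that $p=r-\ell(K)$. Theorem 7.2 of \cite{NTT} states that
\begin{equation}\label{eqNTT}
\begin{split}
\QQ_I\QQ_J=\sum_{K\le I}\Bigl(\,
&\prod_{j=1}^{p}(t_{s_j}-t_{j+s_j+m-p})\ \QQ_{KJ}\\
&+(1-t_m)\prod_{j=1}^{p}(t_{s_j}-t_{j+s_j+m-p-1})\ \QQ_{K\tr J}\Bigr).
\end{split}
\end{equation}

This is \eqref{eqmain}, term by term. Write $K=I/D$. The descents of $I_K$
are the positions, counted from the left, of the commas of $I$ which remain
in $K$. Conjugation complements and reflects this set, so
$\{s_1,\ldots,s_p\}=D$. For $E=D$, we have $(I,J)/E=KJ$ and
$s_j=e_{p+1-j}$, which turns \eqref{defc} into the first product. For
$E=D\cup\{0\}$, we have $(I,J)/E=K\tr J$, the element $e_1=0$ contributes
$1-t_m$, and $s_j=e_{p+2-j}$ gives the second product.

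In \cite{NTT}, the formula comes with a convention discarding the $\QQ_L$
with $\ell(L)<r$. These terms vanish by themselves: they have $|E|>m$, and
the factor $h=m+1$ of \eqref{defc} is zero.

\section{The one-parameter specialization}

Suppose that the $1-t_k$ ($k\ge1$) are invertible. Put
$((t))_r=(1-t_1)\cdots(1-t_r)$ and $\PP_I=\QQ_I/((t))_{\ell(I)}$. Then
\eqref{eqpieri} becomes
\[
\frac{1-t_{m+1}}{1-t_1}\,\PP_{iJ}
=\PP_i\PP_J-\frac{1-t_m}{1-t_1}\,\PP_{i\tr J},
\]
and iterating gives the recurrence of \cite[Theorem 6.2]{NTT},
\begin{equation}\label{rec}
\frac{1-t_r}{1-t_1}\,\PP_I=\PP_{i_1}\PP_{i_2,\ldots,i_r}
-\PP_{i_1+i_2}\PP_{i_3,\ldots,i_r}+\cdots+(-1)^{r-1}\PP_{i_1+\cdots+i_r}.
\end{equation}

Now let $t_k=t^k$, with $t$ an indeterminate. By \eqref{defR}, $\RR_n$ is the
term of degree $n$ in $(\sum_{k\ge0}t^kS_k)^{-1}\sum_{k\ge0}S_k$, where
$S_0=1$. This is the function $S_n((1-t)A)$ of \cite{NCSF2}. The initial
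values $\PP_n=S_n((1-t)A)/(1-t)$ and the recurrence \eqref{rec} are then
those which characterize Tevlin's $P_I(t)$ (see \cite[Section~3.1]{NTT}). We
obtain the formula announced in \cite{Tev}.

\begin{corollary}
With Gaussian binomial coefficients,
\begin{equation}
P_I(t)P_J(t)=\sum_{E\subseteq\{0,\ldots,r-1\}}t^{\sum_{e\in E}e}
\begin{bmatrix}r+m-|E|\\ r\end{bmatrix}_t P_{(I,J)/E}(t).
\end{equation}
\end{corollary}

\Proof
Let $p=|E|$. If $p>m$, both $c_E$ and the binomial coefficient vanish.
Otherwise $c_E=t^{e_1+\cdots+e_p}\,((t))_m/((t))_{m-p}$, and passing from
$\QQ$ to $\PP$ multiplies it by
$((t))_{r+m-p}/\bigl(((t))_r\,((t))_m\bigr)$.
\qed

\medskip
At $t=1$, this is the product rule for the monomial functions of
\cite{Tev07}.

\section{Appendix: the inverse transform and the $S$-expansion of $\JJ$}

The ribbons of \cite{NCSF1} form a basis satisfying
$R_IR_J=R_{IJ}+R_{I\tr J}$. So Proposition~\ref{ribbon} says that the linear
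map $\theta$ given by $1\mapsto1$ and $R_I\mapsto\RR_I$ is a morphism of
algebras. This is the multivariate $(1-t)$-transform. Its inverse is found in
\cite{NTT} by a second cancellation argument, and the $S$-expansion of
$\JJ_I$ by the duality of \cite{LNT}. Both can be read from the table
\eqref{table}.

\begin{proposition}
Let $u_p,v_p$ be scalars, for $p\in[n-1]$, and let
$K=(k_1,\ldots,k_s)\vDash n$ have descents $d_1<\cdots<d_{s-1}$. The
coefficient of $S^K$ in
\begin{equation}\label{generic}
\sum_{H\vDash n}\ \prod_{p\notin\Des(H)}u_p\prod_{p\in\Des(H)}v_p\ \RR_H
\end{equation}
is
\begin{equation}\label{coef}
(1-t_{k_s})\prod_{p\notin\Des(K)}(u_p-v_p)\
\prod_{a=1}^{s-1}(v_{d_a}-t_{k_a}u_{d_a}).
\end{equation}
\end{proposition}

\Proof
Summing \eqref{local} over $H$ amounts to choosing a column of \eqref{table}
independently for each $p$, with weight $u_p$ for the first column and $v_p$
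for the second.
\qed

\medskip
Take first $(u_p,v_p)=(1,t_p)$. If $s>1$, the factor $a=1$ of \eqref{coef}
vanishes, since $d_1=k_1$. If $K=(n)$, the product is $((t))_n$. Hence, when
the $1-t_k$ ($k\ge1$) are invertible,
\begin{equation}
\theta(\KK_n)=S_n,\qquad\text{where}\quad
\KK_n=\frac1{((t))_n}\sum_{H\vDash n}\ \prod_{p\in\Des(H)}t_p\ R_H.
\end{equation}
So $\theta$ is onto. Each homogeneous component being free of finite rank,
$\theta$ is an automorphism, with inverse $S_n\mapsto\KK_n$. This is
\cite[Theorem 4.2]{NTT}.

Next, take $(u_p,v_p)=(t_k,1)$ if $p$ is the $k$th descent of $I$ from the
right, and $(u_p,v_p)=(1,q_l)$ if $p$ is its $l$th non-descent from the left.
Then \eqref{generic} is $\JJ_I$, and \eqref{coef} is the factorization of its
coefficients on the basis $S^K$ found in \cite[Section 6]{NTT}. For example,
\begin{equation}
\JJ_2=(1-t_2)(1-q_1)\,S^2+(1-t_1)(q_1-t_1)\,S^{11}.
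\end{equation}

\end{document}
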